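# The motivic integral identity via equivariant resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bu's integral identity for the motivic Behrend function of an oriented $(-1)$-shifted symplectic stack. The local case, which contains the Kontsevich–Soibelman identity for regular functions, is read off from the Denef–Loeser formula on one equivariant resolution, where the unwanted terms cancel in pairs. The global case follows by pulling back to $\mathbb G_m$-equivariant critical charts.

**Contents.** 1 Introduction · 2 Motives and Milnor fibres · 3 Attractors and filtered points · 4 The integral identity · References

## 1 Introduction

**1.1.1.** We work over an algebraically closed field $\mathbb K$ of characteristic zero. The $(-1)$-shifted symplectic stacks of Pantev–Toën–Vaquié–Vezzosi [23], which include moduli stacks of sheaves on Calabi–Yau threefolds, look locally like critical loci. When such a stack $\mathfrak X$ is oriented, the motivic vanishing cycles of the local models assemble into a monodromic motive $\nu^{\mathrm{mot}}_{\mathfrak X}$, the *motivic Behrend function* [3, 6].

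Halpern-Leistner's stacks of graded and filtered points [12] form a correspondence

$$
\mathrm{Grad}(\mathfrak X)\xleftarrow{\ \mathrm{gr}\ }\mathrm{Filt}(\mathfrak X)\xrightarrow{\ \mathrm{ev}_1\ }\mathfrak X. \tag{1}
$$

For moduli of sheaves, the two arrows take a filtered sheaf to its graded pieces and to its underlying sheaf.

**1.1.2.** Bu [5, Theorem 4.2.2] proved that

$$
\mathrm{gr}_!\,\mathrm{ev}_1^*(\nu^{\mathrm{mot}}_{\mathfrak X})=\mathbb L^{\operatorname{vdim}\mathrm{Filt}(\mathfrak X)/2}\cdot\nu^{\mathrm{mot}}_{\mathrm{Grad}(\mathfrak X)} \tag{2}
$$

whenever the classical truncation of $\mathfrak X$ is Nisnevich locally fundamental. This identity underlies wall-crossing in motivic Donaldson–Thomas theory. We give a new proof of it in Theorem 4.2.2, under the same hypotheses and in the same ring. From [5] we take only the definitions needed to state it.

**1.1.3.** The essential case is local. For an invariant function $f$ on a smooth $\mathbb G_m$-variety, one has to integrate the motivic Milnor fibre of $f$ over the points attracted to a fixed point.

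Consider $f=x^my^n$, where $x$ has positive degree and $y$ has negative degree. The attractor is the $x$-axis. In the Denef–Loeser formula, the punctured axis contributes the class of the curve $\{x^m\eta^n=1\}$, and the origin contributes minus the class of the curve $\{\xi^m\eta^n=1\}$. These cancel. The same cancellation settles every normal crossings function. An equivariant resolution reduces the general case to this one, because limits of orbits lift along proper morphisms.

**1.1.4.** Let us compare this with earlier proofs.

The local identity for weights $-1,0,1$ was conjectured by Kontsevich–Soibelman [17] and proved, in a localized ring, by Lê [19] using Hrushovski–Kazhdan integration. Nicaise–Payne [22] gave a short proof that allows arbitrary weights on affine space. It rests on the Hrushovski–Kazhdan motivic volume and on their tropical Fubini theorem. Lê–Nguyen [20] gave a proof by equivariant motivic integration. Our argument uses only the resolution formula that defines the Milnor fibre.

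The only previous proof of (2) known to us is Bu's. Its local step compares two weighted blow-ups over a GIT quotient. This requires nearby cycles on stacks and their compatibility with non-representable proper morphisms, which depends on compactification and divisorialification theorems for Deligne–Mumford stacks. It ends with a division by $\mathbb L-1$. Its global step uses $\mathrm{GL}(n)$-equivariant critical charts, parabolic subgroups, and an oriented Lagrangian structure on (1). None of these is needed here. In particular, our local identity holds without discarding $(\mathbb L-1)$-torsion.

There are also sheaf-theoretic versions, based on Braden's theorem. See Richarz [25] and Pham [24] for the local statement, and Kinjo–Park–Safronov [15] and Descombes [8] for the global one. They do not give identities in Grothendieck rings of varieties.

**1.1.5.** Several ingredients have precedents. The closest in method is Behrend–Bryan–Szendrői [2, Appendix B], who combine the resolution formula with the Białynicki-Birula decomposition for functions of *non-zero* weight. The varieties $M_I$ in §2.2 appear in Guibert–Loeser–Merle [11]. Measuring orientations by square classes goes back to [17]. Charts of the form $[S/\mathbb G_m]$ are used in [12], and Lemma 3.3.3 (ii) is a fibrewise form of a result of Descombes [8], which we prove directly.

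A related torus localization formula for d-critical schemes, due to Maulik, is reported in [6, §5.3]. It too is deduced from a local formula through equivariant critical charts. We have not seen that unpublished work, and cannot compare its local argument with ours.

**1.1.6. Conventions.**

- A *variety* is a separated $\mathbb K$-scheme of finite type.
- Classical stacks are algebraic, quasi-separated and locally of finite type over $\mathbb K$, with separated diagonal and affine stabilizers.
- The letter $F$ denotes an arbitrary field extension of $\mathbb K$.
- For a $\mathbb Z$-graded object $V$, we write $V_+,V_0,V_-$ for its parts of positive, zero and negative weight.
- Dimensions and ranks are locally constant functions, also when they occur as exponents of $\mathbb L=[\mathbb A^1]$.

## 2 Motives and Milnor fibres

This section recalls the objects appearing in (2), and puts the motivic Milnor fibre in a form suited to cancellation.

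### 2.1 Rings of motives

**2.1.1. For varieties.** Let $\hat\mu=\lim\mu_n$, and let $X$ be a variety. Consider the group generated by classes $[Z]$ of varieties over $X$ with a good $\hat\mu$-action preserving the fibres. The relations are the scissor relations and

$$
[Z\times V]=\mathbb L^{\dim V}\cdot[Z] \tag{3}
$$

for representations $V$ of $\hat\mu$. Inverting $\mathbb L$ gives the group $\mathcal M(X)$ of Denef–Loeser [7].

**2.1.2. For stacks.** For a stack $\mathcal X$, let $\hat{\mathrm M}^{\hat\mu}(\mathcal X)$ be the ring of monodromic motives of [3, 13], with the conventions of [5, §2.1]. Thus locally finite sums are allowed, $\mathbb L$ and all $\mathbb L^n-1$ are invertible, and $\mathbb L^{1/2}=1-[\mu_2]$ is a square root of $\mathbb L$. We use only the following formal properties.

There are pullbacks along all morphisms and pushforwards along morphisms of finite type, satisfying base change and the projection formula. A motive is determined by its restrictions to the strata of a locally finite stratification. A principal $\mathrm{GL}(n)$-bundle $\pi$ satisfies $\pi_!\pi^*=[\mathrm{GL}(n)]$, so that $\pi^*$ is injective. For varieties, the natural map $\mathcal M(X)\to\hat{\mathrm M}^{\hat\mu}(X)$ commutes with pullback and pushforward.

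**2.1.3. Lemma.** *Let $\mathcal Y$ be a stack.*

(i) *Suppose that every field-valued point of $\mathcal Y$ lifts to a member of a family $(\mathcal Y_\alpha\to\mathcal Y)$. Then a motive on $\mathcal Y$ is determined by its pullbacks to the $\mathcal Y_\alpha$.*

(ii) *Let $h\colon\mathcal Z\to\mathcal Y$ be of finite type, with fibre $\mathbb A^n_F$ over every $F$-point, for every $F$. Then $h_!h^*=\mathbb L^n$.*

*For varieties, both statements also hold in $\mathcal M(-)$.*

**Proof.** In (ii), the projection formula reduces the claim to $h_!(1)=\mathbb L^n$. By Kresch [18, Proposition 3.5.9], $\mathcal Y$ is stratified by quotients $[T/\mathrm{GL}(n')]$ of varieties. Pullback to $T$ is injective, so in both parts we may assume that $\mathcal Y$ is a variety. By noetherian induction, it suffices to prove the claim over some dense open subset of an integral variety. In (i), a lift of the generic point spreads out to a section over such a subset. In (ii), the isomorphism of the generic fibre with affine space spreads out. ∎

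### 2.2 The motivic Milnor fibre

**2.2.1. Definition.** Say that a function $g$ on a smooth variety $Y$ has *normal crossings* if its zero set is a simple normal crossings divisor. Equivalently, Zariski locally,

$$
g=u\prod_{j\in J}x_j^{N_j}, \tag{4}
$$

where $u$ is a unit, $N_j>0$, and the $x_j$ are part of a system of étale coordinates. For $\varnothing\ne I\subset J$, let $E_I^\circ$ be the locus where $x_j=0$ for $j\in I$ and $x_j\neq0$ for $j\in J\setminus I$. Put

$$
u_I=u\prod_{j\in J\setminus I}x_j^{N_j},\qquad m_I=\gcd_{j\in I}N_j,\qquad
\tilde E_I^\circ=\{(y,z)\in E_I^\circ\times\mathbb G_m\mid u_I(y)\,z^{m_I}=1\},
$$

with $\mu_{m_I}$ scaling $z$. The *motivic Milnor fibre* $\mathrm{MF}_g\in\mathcal M(Y)$ is given on each such open set by

$$
\mathrm{MF}_g=\sum_{\varnothing\ne I\subset J}(1-\mathbb L)^{|I|-1}\,[\tilde E_I^\circ].
$$

Now let $f$ be any function on a smooth connected variety $U$. If $f=0$, set $\mathrm{MF}_f=0$. Otherwise, choose a *resolution* of $f$. This is a proper morphism $\pi\colon Y\to U$ from a smooth connected variety, which is an isomorphism over $U\setminus f^{-1}(0)$, such that $f\circ\pi$ has normal crossings. Set

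$$
\mathrm{MF}_f=\pi_!\,\mathrm{MF}_{f\circ\pi}\in\mathcal M(U).
$$

This does not depend on $\pi$, by [7, §3]. For disconnected $U$, work on each component.

The *motivic vanishing cycle* is $\phi_f=[f^{-1}(0)]-\mathrm{MF}_f$. It is supported on $\mathrm{Crit}(f)$, and equals $-\Phi_f([U])$ in the notation of [5].

**2.2.2. Lemma.** *In the situation of (4), put*

$$
M_I=\Bigl\{(y,\xi)\in E_I^\circ\times\mathbb G_m^I\ \Bigm|\ u_I(y)\prod_{j\in I}\xi_j^{N_j}=1\Bigr\}.
$$

*For each $I$, choose any $k\in I$, and let $\hat\mu$ act on $M_I$ through $\mu_{N_k}$ by scaling $\xi_k$. Then*

$$
\mathrm{MF}_g=\sum_{\varnothing\ne I\subset J}(-1)^{|I|-1}\,[M_I]. \tag{5}
$$

**Proof.** The character $z=\prod_{j\in I}\xi_j^{N_j/m_I}$ of $\mathbb G_m^I$ is primitive, so it extends to a basis of the character lattice. This gives $M_I\simeq\tilde E_I^\circ\times\mathbb G_m^{|I|-1}$ over $E_I^\circ$. An element $\zeta\in\mu_{N_k}$ multiplies $z$ by $\zeta^{N_k/m_I}$, which is the prescribed $\hat\mu$-action on $\tilde E_I^\circ$. It acts on each remaining factor $\mathbb G_m=\mathbb A^1\setminus\{0\}$ by a character, so each of these contributes $\mathbb L-1$ by (3). ∎

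### 2.3 The motivic Behrend function

**2.3.1. Critical charts.** Let $(\mathfrak X,\omega)$ be a $(-1)$-shifted symplectic stack whose classical truncation $\mathcal X$ is a stack as in §1.1.6. By [3, Theorem 3.18], $\omega$ induces a *d-critical structure* $\sigma$ on $\mathcal X$. This is a section of Joyce's sheaf $\mathcal S^0$ [14]. On a closed subscheme of a smooth variety $U$ with ideal $\mathcal I$, sections of $\mathcal S^0$ are certain sections of $\mathcal O_U/\mathcal I^2$, and they are pulled back by pulling back functions.

A *critical chart* consists of a function $f$ on a smooth variety $U$ and a smooth morphism

$$
a\colon S=\mathrm{Crit}(f)\longrightarrow\mathcal X,
$$

such that $f$ vanishes on $S^{\mathrm{red}}$ and $a^*\sigma=f+\mathcal I^2$. We write $d=\dim U$, and $r$ for the relative dimension of $a$.

**2.3.2. Orientations.** Write $T_{\mathfrak X}$ and $L_{\mathfrak X}$ for the tangent and cotangent complexes. An *orientation* is a square root $K_{\mathfrak X}^{1/2}$ of $K_{\mathfrak X}=\det L_{\mathfrak X}$. On a critical chart, the line bundle

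$$
a^*K_{\mathfrak X}^{1/2}\otimes\det\Omega_{S/\mathcal X}\otimes K_U^{-1}
$$

on $S^{\mathrm{red}}$ has a canonically trivialized square. It therefore defines a $\mu_2$-torsor $Q$ on $S$.

We recall this trivialization at a point $s\in S(F)$. Put $x=a(s)$ and $H^j=H^j(L_{\mathfrak X}|_x)$, which vanishes unless $-2\le j\le1$. The trivialization is composed of three identifications.

- The form $\omega$ makes $H^{-1},H^{-2}$ dual to $H^0,H^1$. Hence $K_{\mathfrak X}|_x\simeq D^{\otimes2}$, where $D=\det H^0\otimes(\det H^1)^{-1}$.
- Put $B=T_sU/T_sS$. The exact sequence
$$
0\to H^0\to T_s^*S\to\Omega_{S/\mathcal X}|_s\to H^1\to0 \tag{6}
$$
gives $D\otimes(\det\Omega_{S/\mathcal X}\otimes K_U^{-1})|_s\simeq\det B$.
- The Hessian of $f$ is a non-degenerate symmetric form on $B$, and so trivializes $(\det B)^{\otimes2}$.

See [14, Theorems 2.28 and 2.56] and [3, Theorem 3.18], and also [15], where the pointwise form of the latter is spelled out. The description at $\mathbb K$-points implies that at $F$-points, by passing to reduced strata on which all these spaces form vector bundles. Signs and normalizing constants will not matter, since elements of $\mathbb K^\times$ are squares.

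Choose bases of $H^0,H^1$, and take the dual bases of $H^{-1},H^{-2}$. They determine a generator $e$ of $K_{\mathfrak X}|_x$, which is the square of a generator of $D$. Choose a generator $\kappa$ of $K^{1/2}_{\mathfrak X}|_x$, and write $\kappa^2=c\,e$ with $c\in F^\times$. By the description above, the class of the torsor $Q_s$ is

$$
c\cdot\operatorname{disc}(B)\ \in\ F^\times/(F^\times)^2=H^1(F,\mu_2). \tag{7}
$$

**2.3.3. Definition.** For a $\mu_2$-torsor $Q$, put $\Upsilon(Q)=\mathbb L^{-1/2}(1-[Q])$, where $\hat\mu$ acts on $Q$ through $\mu_2$. Suppose that $\mathfrak X$ is oriented and that $\mathcal X$ is Nisnevich locally a quotient stack. The *motivic Behrend function* of [3, 6] and [5, §2.5] is the element $\nu^{\mathrm{mot}}_{\mathfrak X}\in\hat{\mathrm M}^{\hat\mu}(\mathcal X)$ characterized by

$$
a^*\nu^{\mathrm{mot}}_{\mathfrak X}=\mathbb L^{(r-d)/2}\cdot\phi_f\cdot\Upsilon(Q) \tag{8}
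$$

on every critical chart.

## 3 Attractors and filtered points

We recall the attractor of a $\mathbb G_m$-action, and show that attractors of critical charts model the correspondence (1) up to affine spaces.

### 3.1 Attractors

**3.1.1. Definition.** Let $\mathbb G_m$ act on an algebraic space $Z$ of finite type over a field. Write $Z^0$ for the fixed locus and $Z^+=\mathrm{Map}^{\mathbb G_m}(\mathbb A^1,Z)$ for the *attractor*. Evaluation at $0$ and at $1$ gives

$$
Z^0\xleftarrow{\ p\ }Z^+\xrightarrow{\ i\ }Z.
$$

We use the letters $p,i$ for every $Z$. By [10, §1], these are algebraic spaces of finite type, $Z^0$ is closed in $Z$, and $p$ is affine. If $Z$ is separated, then $i$ is a monomorphism. For an invariant subspace $W\subset Z$, we have $W^+=p^{-1}(W^0)$ if $W$ is open, and $W^+=i^{-1}(W)$ if $W$ is closed.

A function $x$ on $Z$ has *degree* $w$ if $x(t\cdot z)=t^wx(z)$. Its pullback to $Z^+$ then vanishes if $w<0$, and factors through $p$ if $w=0$.

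**3.1.2. The smooth case.** Suppose that $Z$ is smooth. Białynicki-Birula's theorem [4], in its form for algebraic spaces [9, §1.4], [1, §5], says that $Z^0$ and $p$ are smooth. At $z\in Z^0(F)$, the tangent spaces of $Z^0$ and of $p^{-1}(z)$ are $(T_zZ)_0$ and $(T_zZ)_+$. We will use this as follows:

> $(*)$ Any homogeneous functions on $p^{-1}(z)$ whose differentials form a basis of the cotangent space at $z$ identify $p^{-1}(z)$ with an affine space over $F$.

Indeed, the coordinate ring of $p^{-1}(z)$ is non-negatively graded, with $F$ in degree zero. Such functions generate it by the graded Nakayama lemma, and they satisfy no relation for dimension reasons.

### 3.2 Graded and filtered points

**3.2.1. Definition.** For $\mathfrak X$ as in §2.3.1, set

$$
\mathrm{Grad}(\mathfrak X)=\mathrm{Map}(B\mathbb G_m,\mathfrak X),\qquad
\mathrm{Filt}(\mathfrak X)=\mathrm{Map}([\mathbb A^1/\mathbb G_m],\mathfrak X).
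$$

Restriction to $0$ and to $1$ gives (1), and forgetting the grading gives $\mathrm{tot}\colon\mathrm{Grad}(\mathfrak X)\to\mathfrak X$.

We recall some facts from [12, §1]. The classical truncations are the classical mapping stacks $\mathrm{Grad}(\mathcal X)$ and $\mathrm{Filt}(\mathcal X)$. The morphism $\mathrm{gr}$ is of finite type and bijective on connected components, so $\operatorname{vdim}\mathrm{Filt}(\mathfrak X)$ can be viewed as a function on $\mathrm{Grad}(\mathcal X)$. The complex $\mathrm{tot}^*T_{\mathfrak X}$ is graded, and its weight zero part is $T_{\mathrm{Grad}(\mathfrak X)}$. Its part of non-negative weight is the restriction of $T_{\mathrm{Filt}(\mathfrak X)}$ to split filtrations, and hence has rank $\operatorname{vdim}\mathrm{Filt}(\mathfrak X)$.

**3.2.2. The induced structures.** The form $\omega$ pairs weight $w$ with weight $-w$, so $\mathrm{tot}^*\omega$ is a $(-1)$-shifted symplectic form on $\mathrm{Grad}(\mathfrak X)$. Its d-critical structure is $\mathrm{tot}^*\sigma$, as the passage from $\omega$ to $\sigma$ commutes with pullback; see [8, 15].

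Write $\mathrm{tot}^*L_{\mathfrak X}=L_0\oplus L_+\oplus L_-$. The duality $L_-\simeq L_+^\vee[1]$ gives $\det L_-\simeq\det L_+$, and hence $\mathrm{tot}^*K_{\mathfrak X}\simeq K_{\mathrm{Grad}(\mathfrak X)}\otimes(\det L_+)^{\otimes2}$. If $\mathfrak X$ is oriented, then as in [5], we orient $\mathrm{Grad}(\mathfrak X)$ by

$$
K^{1/2}_{\mathrm{Grad}(\mathfrak X)}=\mathrm{tot}^*K_{\mathfrak X}^{1/2}\otimes(\det L_+)^{-1}. \tag{9}
$$

### 3.3 Equivariant charts

**3.3.1. Definition.** An *equivariant chart* is a critical chart $(U,f,a)$ with $d$ and $r$ constant, together with a $\mathbb G_m$-action on $U$ preserving $f$, and a factorization of $a$ through $[S/\mathbb G_m]$. Composition with $[S/\mathbb G_m]\to\mathcal X$ gives a commutative diagram

$$
\begin{array}{ccccc}
S^0&\xleftarrow{\ p\ }&S^+&\xrightarrow{\ i\ }&S\\
\big\downarrow{\scriptstyle a^0}&&\big\downarrow{\scriptstyle a^+}&&\big\downarrow{\scriptstyle a}\\
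\mathrm{Grad}(\mathcal X)&\xleftarrow{\ \mathrm{gr}\ }&\mathrm{Filt}(\mathcal X)&\xrightarrow{\ \mathrm{ev}_1\ }&\mathcal X .
\end{array}
$$

Put $f^0=f|_{U^0}$. The gradings of $T_U$ and $T_{S/\mathcal X}$ along $S^0$ split their ranks as

$$
d=d_++d_0+d_-,\qquad r=r_++r_0+r_-.
$$

We say that $\mathcal X$ is *Nisnevich locally fundamental* if every field-valued point lifts along some representable étale morphism $[R/\mathrm{GL}(n)]\to\mathcal X$, with $R$ an affine variety.

**3.3.2. Lemma.** *If $\mathcal X$ is Nisnevich locally fundamental, then every field-valued point of $\mathrm{Grad}(\mathcal X)$ lifts to $S^0$ for some equivariant chart.*

**Proof.** Given $\gamma\colon B\mathbb G_{m,F}\to\mathcal X$, choose $[R/\mathrm{GL}(n)]\to\mathcal X$ as above to which $\mathrm{tot}(\gamma)$ lifts. The fibre over $\mathrm{tot}(\gamma)$ is étale over $F$, so $\mathbb G_m$ acts trivially on it, and $\gamma$ lifts too.

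A $\mathrm{GL}(n)$-bundle on $B\mathbb G_{m,F}$ is a graded vector space. After choosing a homogeneous basis, the lift is thus given by a diagonal cocharacter $\lambda$ of $\mathrm{GL}(n)$ and a point $s\in R(F)$ fixed by $\lambda$. Let $\mathbb G_m$ act on $R$ through $\lambda$. The smooth morphism $R\to\mathcal X$ factors through $[R/\mathbb G_m]$, so the d-critical structure on $R$ is invariant.

By Joyce [14, Proposition 2.43], an affine d-critical scheme with a torus action preserving the d-critical structure is covered by invariant open subsets that are equivariantly of the form $\mathrm{Crit}(f)\subset U$, with $f$ invariant. Take one that contains $s$, with $U$ connected. ∎

**3.3.3. Lemma.** *For any equivariant chart, the following hold.*

(i) *The triple $(U^0,f^0,a^0)$ is a critical chart of $\mathrm{Grad}(\mathcal X)$, and $a^0$ has relative dimension $r_0$.*

(ii) *The morphism $h=(p,a^+)\colon S^+\to S^0\times_{\mathrm{Grad}(\mathcal X)}\mathrm{Filt}(\mathcal X)$ has fibre $\mathbb A_F^{r_+}$ over every $F$-point.*

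(iii) *On $S^0$, we have $\operatorname{vdim}\mathrm{Filt}(\mathfrak X)=(d_+-d_-)-(r_+-r_-)$.*

**Proof.** (i) For a variety $T$ over $\mathrm{Grad}(\mathcal X)$, the base change of $a^0$ to $T$ is the fixed locus of the diagonal $\mathbb G_m$-action on the smooth $T$-space $T\times_{\mathcal X}S$. Since $\mathbb G_m$ is linearly reductive, this is smooth over $T$, with relative tangent bundle pulled back from $(T_{S/\mathcal X})_0$.

The section $df$ of $\Omega_U|_{U^0}$ is invariant. It therefore lies in the weight zero summand $\Omega_{U^0}$, where it equals $df^0$. Hence $S^0=S\cap U^0=\mathrm{Crit}(f^0)$ as schemes. Finally, $(a^0)^*\mathrm{tot}^*\sigma=(a^*\sigma)|_{S^0}$ is represented by $f^0$.

(ii) An $F$-point of the target is a morphism $\varphi\colon[\mathbb A_F^1/\mathbb G_m]\to\mathcal X$ with a lift $s\in S^0(F)$ of $\mathrm{gr}(\varphi)$. Consider the algebraic space $E=\mathbb A^1_F\times_{\mathcal X}S$ with the diagonal action, so that

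$$
[E/\mathbb G_m]=[\mathbb A^1_F/\mathbb G_m]\times_{\mathcal X\times B\mathbb G_m}[S/\mathbb G_m].
$$

The projection $\tau\colon E\to\mathbb A^1_F$ is smooth and equivariant. Lifts of $\varphi$ to $S^+$ are equivariant sections of $\tau$, and the given lift of $\mathrm{gr}(\varphi)$ is a fixed point $z\in E(F)$ over $0$. An equivariant map $\mathbb A^1\to E$ is a section exactly when it sends $1$ into $\tau^{-1}(1)$. So the fibre of $h$ is the hypersurface $\{\tau\circ i=1\}$ in $p^{-1}(z)\subset E^+$.

There is a graded exact sequence

$$
0\to T_{S/\mathcal X}|_s\to T_zE\xrightarrow{\ d\tau\ }F\to0,
$$

with $F$ in weight $1$. By $(*)$, we have $p^{-1}(z)\simeq\mathbb A_F^{r_++1}$, with $\tau\circ i$ as one of the coordinates. The claim follows.

(iii) For a finite-dimensional graded vector space $V$, put $\operatorname{ind}V=\dim V_+-\dim V_-$. Let $s\in S^0(\mathbb K)$, and put $T^j=H^j(T_{\mathfrak X}|_{a(s)})$. Since $T^1,T^2$ are dual to $T^0,T^{-1}$, the part of non-negative weight of $T_{\mathfrak X}|_{a(s)}$ has rank $\operatorname{ind}T^0-\operatorname{ind}T^{-1}$. By the dual of (6), this equals $\operatorname{ind}T_sS-(r_+-r_-)$. The Hessian is an invariant non-degenerate form on $B=T_sU/T_sS$, so $\operatorname{ind}B=0$. Hence $\operatorname{ind}T_sS=d_+-d_-$. ∎

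## 4 The integral identity

We prove the identity for a function on a smooth variety in §4.1, and deduce the identity for stacks in §4.2.

### 4.1 The local identity

**4.1.1. Theorem.** *Let $f$ be an invariant function on a smooth $\mathbb G_m$-variety $U$. Put $f^0=f|_{U^0}$, and let $d_+$ be the relative dimension of $p\colon U^+\to U^0$. Then, in $\mathcal M(U^0)$,*

$$
p_!\,i^*\,\mathrm{MF}_f=\mathbb L^{d_+}\cdot\mathrm{MF}_{f^0}, \tag{10}
$$

$$
p_!\,i^*\,\phi_f=\mathbb L^{d_+}\cdot\phi_{f^0}. \tag{11}
$$

This contains Bu's local identity [5, Theorem 4.1.1]. We treat normal crossings functions first.

**4.1.2. Lemma.** *Let $g$ be an invariant function with normal crossings on a smooth $\mathbb G_m$-variety $Y$. Then (10) holds for $(Y,g)$. Moreover, on each connected component of $Y^0$, the function $g$ either vanishes identically or has normal crossings.*

**Proof.** It suffices to work near a point $y\in Y^0(\mathbb K)$, so we may replace $Y$ by any invariant open neighbourhood of $y$. By Sumihiro [26, Corollary 2], there is an affine one.

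The components $(E_j)_{j\in J}$ of $g^{-1}(0)$ through $y$ are invariant, since $\mathbb G_m$ is connected. So the ideal of $E_j$ contains a homogeneous function $x_j$ with $dx_j(y)\ne0$. Extend these to homogeneous functions $x_1,\dots,x_n$, of degrees $w_1,\dots,w_n$, whose differentials form a basis at $y$. After removing an invariant closed subset not containing $y$, they are étale coordinates on $Y$, and

$$
g=u\prod_{j\in J}x_j^{N_j}
$$

for a homogeneous unit $u$. As $u$ is non-zero at a fixed point, it has degree zero. Therefore

$$
\sum_{j\in J}N_jw_j=0. \tag{12}
$$

The map $p$ and the coordinates of positive degree define a morphism of smooth $Y^0$-schemes

$$
Y^+\longrightarrow Y^0\times\mathbb A^{d_+}. \tag{13}
$$

It is an isomorphism on fibres by $(*)$, and hence an isomorphism. On $Y^+$, the coordinates of negative degree vanish, while $u$ and the coordinates of degree zero are pulled back from $Y^0$. We now restrict (5) to $Y^+$.

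*Case 1: $w_j=0$ for all $j\in J$.* The coordinates of degree zero are étale coordinates on $Y^0$. So $g^0$ has normal crossings, and is given by the same monomial as $g$. By (13), we have $M_I|_{Y^+}\simeq M_I|_{Y^0}\times\mathbb A^{d_+}$ for every $I$. Thus (10) holds term by term.

*Case 2: $w_j\neq0$ for some $j\in J$.* By (12), there are $k,l\in J$ with $w_k<0<w_l$. The coordinate $x_k$ vanishes on $Y^+$. Hence $g^0=0$, and the right-hand side of (10) is zero. Also, $M_I|_{Y^+}$ is empty unless $k\in I$. For every $I$ containing $k$, let $\hat\mu$ act on $M_I$ through the coordinate $\xi_k$, as Lemma 2.2.2 allows.

These subsets fall into pairs $I$, $I\cup\{l\}$ with $l\notin I$. By (13), we can write $Y^+=Y'\times\mathbb A^1$ over $Y^0$, where $x_l$ is the last coordinate, and where $u$ and all the other $x_j$ are pulled back from $Y'$. Define

$$
M_I|_{Y^+}\longrightarrow M_{I\cup\{l\}}|_{Y^+},\qquad
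\bigl((y',x_l),\ (\xi_j)_{j\in I}\bigr)\longmapsto\bigl((y',0),\ (\xi_j)_{j\in I},\ \xi_l=x_l\bigr).
$$

On the source, $x_l$ ranges over $\mathbb G_m$ and enters the defining equation only through the factor $x_l^{N_l}$. On the target, the same is true of $\xi_l$. All the other conditions are identical. So this is a $\hat\mu$-equivariant isomorphism over $Y^0$. The two terms have opposite signs in (5), and therefore $p_!\,i^*\,\mathrm{MF}_g=0$. ∎

**4.1.3. Proof of Theorem 4.1.1.** For (10), we may assume that $U$ is connected and $f\ne0$. Principalization of ideals is functorial for smooth morphisms, so group actions lift to it [16, Theorem 3.35 and Proposition 3.9.1]. Applied to the ideal $(f)$, it gives a $\mathbb G_m$-equivariant resolution $\pi\colon Y\to U$ of $f$. Put $g=f\circ\pi$.

The morphism $Y^+\to U^+\times_UY$ is a monomorphism, because $Y^+\to Y$ is one. It is also surjective on $F$-points. Indeed, if the orbit map of $\pi(y)$ extends over $0\in\mathbb A^1_F$, then so does that of $y$, by the valuative criterion of properness. Base change and Lemma 2.1.3 (ii), with $n=0$, therefore give

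$$
i^*\,\pi_!=\pi^+_!\,i^*,
$$

where $\pi^+\colon Y^+\to U^+$ is the induced morphism. Writing $\pi^0\colon Y^0\to U^0$, and applying Lemma 4.1.2, we obtain

$$
p_!\,i^*\,\mathrm{MF}_f=\pi^0_!\,p_!\,i^*\,\mathrm{MF}_g
=\sum_{C'}\mathbb L^{d_+(C')}\cdot(\pi|_{C'})_!\,\mathrm{MF}_{g|_{C'}}. \tag{14}
$$

Here $C'$ runs over the connected components of $Y^0$ on which $g$ is not identically zero, and $d_+(C')$ is the relative dimension of $Y^+$ over $C'$.

Away from $f^{-1}(0)$, the morphism $\pi$ is an equivariant isomorphism. Both fixed loci are smooth, so their connected components are irreducible. Hence the components $C'$ correspond bijectively to the components $C$ of $U^0$ on which $f$ is not identically zero, and $d_+(C')=d_+(C)$.

The morphism $C'\to C$ is proper and is an isomorphism over $C\setminus f^{-1}(0)$. By Lemma 4.1.2, $g|_{C'}$ has normal crossings. So $C'\to C$ is a resolution of $f|_C$, and $(\pi|_{C'})_!\,\mathrm{MF}_{g|_{C'}}=\mathrm{MF}_{f|_C}$. Thus (14) is (10).

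Finally, $f\circ i=f^0\circ p$. By $(*)$ and Lemma 2.1.3 (ii), this gives $p_!\,i^*[f^{-1}(0)]=\mathbb L^{d_+}[(f^0)^{-1}(0)]$. Subtracting (10) gives (11). ∎

### 4.2 The global identity

**4.2.1. Assumptions.** Let $\mathfrak X$ be an oriented $(-1)$-shifted symplectic stack whose classical truncation $\mathcal X$ is Nisnevich locally fundamental. Give $\mathrm{Grad}(\mathfrak X)$ the symplectic structure and orientation of §3.2.2.

**4.2.2. Theorem (Bu).** *In $\hat{\mathrm M}^{\hat\mu}(\mathrm{Grad}(\mathcal X))$, we have*

$$
\mathrm{gr}_!\,\mathrm{ev}_1^*(\nu^{\mathrm{mot}}_{\mathfrak X})=\mathbb L^{\operatorname{vdim}\mathrm{Filt}(\mathfrak X)/2}\cdot\nu^{\mathrm{mot}}_{\mathrm{Grad}(\mathfrak X)}.
$$

Theorem 4.1.1 handles the factor $\phi_f$ in (8). The next lemma handles the factor $\Upsilon(Q)$.

**4.2.3. Lemma.** *For an equivariant chart, let $Q$ and $Q^0$ be the torsors of §2.3.2 attached to $(U,f,a)$ and $(U^0,f^0,a^0)$. Then $i^*\Upsilon(Q)=p^*\Upsilon(Q^0)$ on $S^+$.*

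**Proof.** In characteristic zero, every $\mu_2$-torsor on $\mathbb A^1\times S^+$ is pulled back from $S^+$ [21, VI, Corollary 4.20]. Apply this to the pullback of $Q$ along the evaluation map $\mathbb A^1\times S^+\to S$, and restrict to $1$ and to $0$. This gives $i^*Q\simeq p^*(Q|_{S^0})$.

It now suffices to show that $Q_s\simeq Q^0_s$ for every $s\in S^0(F)$ and every $F$. For then, by spreading out, $Q|_{S^0}$ and $Q^0$ are isomorphic on the strata of a stratification, and have the same motive. We compare the two factors of (7).

Choose the bases in §2.3.2 to be homogeneous. Then $e=\pm\,e_0\,e_+\,e_-$, where the factors generate $\det L_0$, $\det L_+$ and $\det L_-$. The element $e_0$ is a generator of the same kind for $\mathrm{Grad}(\mathfrak X)$. The chosen bases of the cohomology of $L_+$ and $L_-$ are dual to each other, so $\det L_-\simeq\det L_+$ sends $e_-$ to $\pm e_+$. The generator $\kappa\,e_+^{-1}$ of (9) therefore has square $\pm c\,e_0$. Since $-1$ is a square, the first factors agree.

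The Hessian of $f$ is invariant, so $B$ is the orthogonal sum of $B_0$ and $B_+\oplus B_-$. The first summand is $T_sU^0/T_sS^0$ with the Hessian of $f^0$. In the second, $B_+$ and $B_-$ are isotropic and dual to each other, so the discriminant is a square up to sign. Hence the second factors agree as well. ∎

**4.2.4. Proof of Theorem 4.2.2.** By Lemmas 2.1.3 (i) and 3.3.2, it suffices to prove the identity after pulling back along $a^0$, for each equivariant chart.

Let $\mathcal Z=S^0\times_{\mathrm{Grad}(\mathcal X)}\mathrm{Filt}(\mathcal X)$, with its morphisms $q\colon\mathcal Z\to S^0$ and $b\colon\mathcal Z\to\mathcal X$. The morphism $h\colon S^+\to\mathcal Z$ satisfies $q\circ h=p$ and $b\circ h=a\circ i$. By Lemmas 3.3.3 (ii) and 2.1.3 (ii), we have $h_!h^*=\mathbb L^{r_+}$. Base change then gives

$$
(a^0)^*\,\mathrm{gr}_!\,\mathrm{ev}_1^*=q_!\,b^*=\mathbb L^{-r_+}\,q_!\,h_!\,h^*\,b^*=\mathbb L^{-r_+}\,p_!\,i^*\,a^*.
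$$

The motive $\phi_f$ is supported on $S$, and $S^+$ is the preimage of $S$ in $U^+$. So (11) can be read on the correspondence $S^0\leftarrow S^+\to S$. We conclude that

$$
\begin{aligned}
(a^0)^*\,\mathrm{gr}_!\,\mathrm{ev}_1^*(\nu^{\mathrm{mot}}_{\mathfrak X})
&=\mathbb L^{(r-d)/2-r_+}\cdot p_!\,i^*\bigl(\phi_f\cdot\Upsilon(Q)\bigr)\\
&=\mathbb L^{(r-d)/2-r_+}\cdot(p_!\,i^*\phi_f)\cdot\Upsilon(Q^0)\\
&=\mathbb L^{(r-d)/2-r_++d_+}\cdot\phi_{f^0}\cdot\Upsilon(Q^0)\\
&=\mathbb L^{((d_+-d_-)-(r_+-r_-))/2}\cdot(a^0)^*\nu^{\mathrm{mot}}_{\mathrm{Grad}(\mathfrak X)}.
\end{aligned}
$$

The first equality uses (8). The second is Lemma 4.2.3 with the projection formula, and the third is (11). The fourth is (8) for the chart of Lemma 3.3.3 (i), whose normalizing factor is $\mathbb L^{(r_0-d_0)/2}$. By Lemma 3.3.3 (iii), the last exponent is $\operatorname{vdim}\mathrm{Filt}(\mathfrak X)/2$. ∎
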